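\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\I}{I}
\newcommand{\e}{\mathbb{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ps}{\mathcal{P}_{\mathrm{sym}}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Color symmetry in the Potts spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panchenko's formula for the free energy of the Potts spin glass with $\kappa$ colors contains a supremum over the proportions of the colors, and he asked whether it is attained at equal proportions. We answer this question for every $\kappa\neq4$. For $\kappa=3$ the answer is yes at all temperatures, so the free energy is given by a Parisi formula with a scalar order parameter. For every $\kappa\geq5$ the answer is no on an explicit interval of temperatures. For $\kappa=4$ it is yes down to the predicted spin glass transition. The main idea is to compare an isotropic path in the Parisi functional with a path that begins with increments of rank one. The comparison rests on new reflection inequalities for the Parisi equation with three colors.
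\end{abstract}

\section{Introduction and main results}

The Potts spin glass \cite{ES} is the extension of the Sherrington--Kirkpatrick model in which each of $N$ spins takes one of $\kappa\geq2$ values, called colors. Its Hamiltonian is
\[
H_N(\sigma)=\frac1{\sqrt N}\sum_{1\leq i,j\leq N}g_{ij}\I(\sigma_i=\sigma_j),\qquad \sigma\in\{1,\ldots,\kappa\}^N,
\]
with independent standard Gaussian $g_{ij}$. It measures the quality of a division of $N$ people, with random mutual affinities, into $\kappa$ groups. For a probability vector $d=(d_1,\ldots,d_\kappa)$, let $\Sigma(d)$ be the set of configurations with $Nd_k$ spins of color $k$ for each $k$. Given $\beta>0$, put
\[
F_N=\frac1N\e\log\sum_\sigma e^{\beta H_N(\sigma)},\qquad
F_N(d)=\frac1N\e\log\sum_{\sigma\in\Sigma(d)}e^{\beta H_N(\sigma)}.
\]
The limits $F=\lim F_N$ and $F(d)=\lim F_N(d^N)$, where $d^N\to d$ and $\Sigma(d^N)\neq\emptyset$, exist (see \cite{Pan,BS}). The main theorem of Panchenko \cite{Pan} states that
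\begin{equation}\label{supinf}
F=\sup_dF(d)=\sup_d\inf_{\lambda,\pi}\PP(\lambda,d,\pi),
\end{equation}
where $\lambda$ is a Lagrange multiplier and $\pi$ is a monotone path of positive-semidefinite matrices. Remark 3 in \cite{Pan} asks whether the supremum can be removed because it is attained at $u=(1/\kappa,\ldots,1/\kappa)$. When $F=F(u)$, one says that \emph{color symmetry holds}.

For $\kappa=2$ this is always the case, by gauge symmetry. Mourrat \cite{Mou} showed that it fails at some temperatures when $\kappa\geq58$, or when $\kappa\geq21$ if one accepts the numerical value of the Sherrington--Kirkpatrick ground state energy. For $\kappa\geq3$, Kim \cite{Kim} proved that it holds when
\begin{equation}\label{bk}
\beta^2<b_\kappa\min\Bigl(1,\frac2{\kappa-2}\Bigr),\qquad\mbox{where }\ b_\kappa=\frac{\kappa(\kappa-1)\log(\kappa-1)}{\kappa-2},
\end{equation}
and Dey and Kang \cite{DK} found the fluctuations of the free energy in the same range. Chen proved color symmetry for a model modified by a self-overlap correction \cite{Chen1}, and related its failure to ferromagnetism \cite{Chen2}. To our knowledge, it was not known for any $\kappa\geq3$ that the original model is color symmetric at any temperature in the spin glass phase.

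To state our results, we recall the scalar Parisi functional. Let $\VV=\{y\in\Reals^\kappa\mid\sum_ky_k=0\}$ and let $(B_s)$ be a standard Brownian motion in $\VV$. Consider two sequences
\begin{equation}\label{xq}
0<x_0\leq\ldots\leq x_{r-1}\leq x_r=1,\qquad 0=q_0\leq\ldots\leq q_r=1,
\end{equation}
and put $s_j=2\beta^2q_j/\kappa$. For $y\in\Reals^\kappa$, define $\Phi(s_r,y)=\log\sum_ke^{y_k}$ and, recursively,
\begin{equation}\label{Phi}
\Phi(s,y)=\frac1{x_j}\log\e\exp x_j\Phi\bigl(s_{j+1},y+B_{s_{j+1}-s}\bigr),\qquad s_j\leq s\leq s_{j+1}.
\end{equation}
Finally, let
\[
\Ps(x,q)=\Phi(0,0)-\frac{\beta^2(\kappa-1)}{2\kappa^2}\sum_{j<r}x_j(q_{j+1}^2-q_j^2).
\]
Our main result is the following.

\begin{theorem}\label{Th3}
If $\kappa=3$ then, for every $\beta>0$,
\[
\lim_{N\to\infty}F_N=F(u)=\inf_{r,x,q}\Ps(x,q).
\]
\end{theorem}

The second equality is due to Bates and Sohn \cite{BS}, and the first one is new. The next two results concern larger numbers of colors.

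\begin{theorem}\label{Th4}
If $\kappa=4$ and $\beta^2\leq8$, then $F=F(u)=\log4+3\beta^2/32$.
\end{theorem}

\begin{theorem}\label{Th5}
If $\kappa\geq5$, then $\kappa^2/(\kappa-2)<b_\kappa$ and, whenever $\kappa^2/(\kappa-2)\leq\beta^2<b_\kappa$,
\[
F>F(u)=\log\kappa+\frac{\beta^2(\kappa-1)}{2\kappa^2}.
\]
\end{theorem}

\noindent\emph{Remark 1.} For three colors, Theorem \ref{Th3} removes from (\ref{supinf}) the supremum, the multiplier and the matrix structure of the path. The range (\ref{bk}) is $\beta^2<6\log2$ in this case. Dividing by $\beta$ and letting $\beta\to\infty$, we also see that the maximum of $H_N$ over all partitions into three groups agrees, up to $o(N)$ in expectation, with its maximum over balanced partitions.

\medskip
\noindent\emph{Remark 2.} It has been asserted in physics that ferromagnetic order is preferred at low temperature for every $\kappa>2$; see \cite{DPR} and the survey of this literature in \cite{Mou}. By Theorem \ref{Th3}, for $\kappa=3$ no unbalanced profile ever has a larger free energy than $u$. (We do not prove that $u$ is the only maximizer.) On the other hand, Theorem \ref{Th5} confirms the prediction that for $\kappa>4$ the symmetry breaks while the balanced model is still in its high temperature phase.

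\medskip
\noindent\emph{Remark 3.} For $\kappa=4$, the range (\ref{bk}) is $\beta^2<6\log3\approx6.59$, and $\beta^2=8$ is the predicted spin glass transition. We expect that color symmetry holds at all temperatures if and only if $\kappa\leq4$. The only case of this statement that we do not prove is $\kappa=4$, $\beta^2>8$. For $\kappa\geq5$, we do not determine the full set of temperatures at which the symmetry is broken.

\medskip
In Section \ref{Sec2} we put the known bounds in a centered form. Section \ref{Sec3} contains the reflection inequalities, which are the core of the paper, and in Section \ref{Sec4} we use them to prove Theorem \ref{Th3}. Theorems \ref{Th4} and \ref{Th5} are proved in Sections \ref{Sec5} and \ref{Sec6}.

\section{Centered form of Guerra's bound}\label{Sec2}

Let $P$ be the orthogonal projection of $\Reals^\kappa$ onto $\VV$, let $e_1,\ldots,e_\kappa$ be the standard basis, and let $\|\cdot\|$ be the Hilbert--Schmidt norm. Replacing $\I(\sigma_i=\sigma_j)$ by $\I(\sigma_i=\sigma_j)-1/\kappa$ changes $H_N$ by a centered random variable that does not depend on $\sigma$, so it does not affect the free energies. We make this replacement from now on. Then
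\[
\e H_N(\sigma^1)H_N(\sigma^2)=N\|PR_{1,2}P\|^2,\qquad R_{1,2}=\frac1N\sum_{i\leq N}e_{\sigma_i^1}e_{\sigma_i^2}^T,
\]
and on $\Sigma(d)$ we have $PR_{1,1}P=Q(d):=P\diag(d)P$.

Take $\lambda\in\Reals^\kappa$, a sequence $x$ as in (\ref{xq}), and symmetric matrices $0=Q_0\leq\ldots\leq Q_r=Q(d)$. Let $z_1,\ldots,z_r$ be independent centered Gaussian vectors with covariances $2\beta^2(Q_j-Q_{j-1})$, and put
\[
X_r=\log\sum_k\exp\Bigl(\lambda_k+\sum_{j\leq r}z_j(k)\Bigr),\qquad X_j=\frac1{x_j}\log\e_{z_{j+1}}\exp x_jX_{j+1}.
\]
Guerra's interpolation \cite{Guerra} gives
\begin{equation}\label{upper}
F(d)\leq X_0-(\lambda,d)-\frac{\beta^2}2\sum_{j<r}x_j\bigl(\|Q_{j+1}\|^2-\|Q_j\|^2\bigr).
\end{equation}
Indeed, $Q_j=PQ_jP$, so the argument of \cite[Section 2]{Pan} applies with $PR_{1,2}P$ in place of $R_{1,2}$. The derivative along the interpolation is
\[
\frac{\beta^2}2\|Q(d^N)-Q(d)\|^2-\frac{\beta^2}2\e\bigl\la\|PR_{1,2}P-Q_{\alpha^1\wedge\alpha^2}\|^2\bigr\ra\leq o(1),
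\]
and the endpoints are evaluated as there.

For $d=u$, $\lambda=0$ and $Q_j=q_jP/\kappa$, the right side of (\ref{upper}) is $\Ps(x,q)$. The main theorem of Bates and Sohn \cite{BS} says that these paths suffice:
\begin{equation}\label{BSeq}
F(u)=\inf_{r,x,q}\Ps(x,q)\qquad\mbox{for all $\kappa$ and $\beta$}.
\end{equation}
Their paths take the values $q_jP/\kappa+uu^T$. The constant matrix $uu^T$ cancels in the differences of squared norms, and it adds to all $\kappa$ fields a common Gaussian variable that is averaged out at the last step. So their functional, which is continuous in the path and is minimized at $\lambda=0$, is $\Ps$.

\section{Reflection inequalities for three colors}\label{Sec3}

In this section and the next, $\kappa=3$ and the sequences (\ref{xq}) are arbitrary and fixed. The function $\Phi(s,\cdot)$ is smooth and symmetric, its derivatives are bounded, and $\Phi(s,y+c(1,1,1))=\Phi(s,y)+c$. Given $s$ and the current value $x$ of the parameter in (\ref{Phi}), let
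\[
U=e^{x\Phi},\quad p_k=\partial_k\Phi,\quad a_{kl}=-\partial_k\partial_l\Phi,\quad G_{kl}=U(a_{kl}-xp_kp_l)\qquad(k\neq l).
\]
We regard these as functions on the plane $\VV$. Note that $\sum_kp_k=1$, $Up_k=\partial_kU/x$ and $G_{kl}=-\partial_k\partial_lU/x$. The recursion starts from $x=1$, $U=\sum_ke^{y_k}$, $G=0$, and alternates between two operations.
\begin{itemize}
\item[(H)] The time $s$ decreases, and $U$, $Up_k$, $G_{kl}$ evolve by the heat flow on $\VV$.
\item[(M)] The parameter decreases from $x$ to $x'$. With $V=e^{-(x-x')\Phi}$, the functions $U$ and $Up_k$ are multiplied by $V$, and $G_{kl}$ becomes $VG_{kl}+(x-x')VUp_kp_l$.
\end{itemize}
All statements below hold at every stage of this recursion. All functions grow at most exponentially, so the maximum principle for the heat equation applies in sectors of the plane.

We use the orthogonal coordinates $w=y_1-y_3$ and $\eta=y_2$ on $\VV$, in which
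\begin{equation}\label{derivs}
\partial_\eta\Phi=\frac{3p_2-1}2,\qquad\partial_\eta p_2=\frac32(a_{12}+a_{23}),\qquad\partial_wp_2=-\frac12(a_{12}-a_{23}).
\end{equation}
Consider the sector
\[
\WW=\{y\in\VV\mid y_1\geq0\geq y_2\geq y_3\}=\{-w/3\leq\eta\leq0\}.
\]
Its images under permutations of the colors and under $y\mapsto-y$ cover $\VV$.

\begin{lemma}\label{LemBasic}
\begin{enumerate}
\item[(a)] We have $p_k>0$ and $G_{kl}\geq0$. If $w>0$, then $p_1>p_3$, $G_{12}\geq G_{23}$ and $a_{12}\geq a_{23}$.
\item[(b)] $\Phi(y)\geq\Phi(-y)$ for $y\in\WW$.
\item[(c)] For fixed $w>0$, the ratio $p_1/p_3$ is non-decreasing in $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The functions $U(p_1-p_3)$ and $G_{12}-G_{23}$ are odd in $w$, so (H) preserves their signs on $\{w>0\}$. By its explicit form, so does (M). Both operations also preserve $p_k>0$ and $G_{kl}\geq0$. The last claim follows from $Ua_{kl}=G_{kl}+xUp_kp_l$.

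(b) The function $U(y)-U(-y)$ vanishes on the lines $y_k=0$, where $-y$ is a permutation of $y$. Initially it equals $8\prod_k\sinh(y_k/2)$, which is nonnegative on the sector $\{y_2\leq0,y_3\leq0\}$. The maximum principle preserves this under (H), and (M) does not change $\Phi$.

(c) Let $K_0=U(p_1+p_3)$ and $K_1=U(p_1-p_3)$. We show that $K_\iota(w,\eta)$ is log-supermodular as a function of $(\iota,w,\eta)\in\{0,1\}\times(0,\infty)\times\Reals$. For a positive function it suffices to check this in each pair of variables. The property is preserved by products and by integrating out variables \cite{KR}.

Initially $K_0=2e^{-\eta/2}\cosh(w/2)$ and $K_1=2e^{-\eta/2}\sinh(w/2)$, and the claim holds because $\tanh$ is increasing. The factor $V$ in (M) is log-supermodular, since $\partial_w\partial_\eta\Phi\leq0$ for $w>0$ by (\ref{derivs}) and (a). Since $K_0$ is even and $K_1$ is odd in $w$, the operation (H) integrates $K_\iota(w',\eta')$ over $w'>0$ and $\eta'\in\Reals$ against a constant multiple of
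\[
e^{-c'(\eta-\eta')^2}e^{-c(w^2+w'^2)/2}\times
\begin{cases}\cosh(cww'),&\iota=0,\\ \sinh(cww'),&\iota=1,\end{cases}
\]
for some $c,c'>0$. This kernel is log-supermodular in $(\iota,w,\eta,w',\eta')$, because $\tanh z$, $z\tanh z$ and $z\coth z$ increase on $(0,\infty)$. This proves the claim. In particular, $K_1/K_0$ is non-decreasing in $\eta$.
\end{proof}

Let us call a function $f$ \emph{dominant at $y$} if
\[
f(-y)\geq0\quad\mbox{and}\quad f(y)+f(-y)\geq0.
\]
The following observation will be used repeatedly:
\begin{equation}\label{weight}
\mbox{if $f$ is dominant at $y$ and $0<V(y)\leq V(-y)$, then $Vf$ is dominant at $y$.}
\end{equation}
Consider triples $g=(g_{12},g_{13},g_{23})$ of continuous functions on $\VV$, of at most exponential growth, that are equivariant under permutations of the colors. For such a triple let
\[
A=g_{23}-g_{12},\qquad B=g_{12}+g_{23}-2g_{13}.
\]
Thus $A$ is odd and $B$ is even in $w$. Let $\CC$ be the convex cone of triples such that
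\begin{itemize}
\item[(i)] $g_{jk}\geq g_{jl}$ whenever $y_k\geq y_l$ and $\{j,k,l\}=\{1,2,3\}$;
\item[(ii)] $A$ and $B$ are dominant at every $y\in\WW$.
\end{itemize}
Notice that (i) already gives $A(-y)\geq0$ for $y\in\WW$.

\begin{lemma}\label{LemSource}
The triple $(Up_kp_l)$ belongs to $\CC$.
\end{lemma}
\begin{proof}
Property (i) follows from Lemma \ref{LemBasic}(a). Write $p=p_2$ and
\[
\omega=Up(1-p),\qquad\rho=\frac{p_1-p_3}{p_1+p_3},\qquad h=\frac{p_2}{p_1}+\frac{p_2}{p_3}=\frac{4p}{(1-p)(1-\rho^2)},
\]
so that $A=-\omega\rho$ and $B=\omega(1-2/h)$. Fix $y\in\WW\setminus\{0\}$, with coordinates $(w,\eta)$. From now on $\omega,\rho,h$ denote values at $y$, and $\bar\omega,\bar\rho,\bar h$ denote values at $(w,-\eta)$, which is the point $-y$ with colors $1$ and $3$ exchanged.

\emph{Step 1.} On the segment from $(w,\eta)$ to $(w,-\eta)$ we have $y_2\leq y_1$, and hence $p\leq1/2$. Since $G_{kl}\geq0$, (\ref{derivs}) gives $\partial_\eta p\geq\frac32xp(1-p)$. Therefore, on this segment,
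\[
\partial_\eta\log\bigl(Up(1-p)\bigr)\geq\frac{x(3p-1)}2+\frac{3x(1-2p)}2=\frac{x(2-3p)}2>0.
\]
Together with Lemma \ref{LemBasic}(c), this shows that $\bar\omega\geq\omega$, $\bar\rho\geq\rho\geq0$ and $\bar h\geq h$. In particular, $A(y)+A(-y)=\bar\omega\bar\rho-\omega\rho\geq0$.

\emph{Step 2.} Let
\[
X=\frac{p_1(y)}{p_2(y)},\quad Y=\frac{p_2(y)}{p_3(y)},\quad\bar X=\frac{p_2(-y)}{p_1(-y)},\quad\bar Y=\frac{p_3(-y)}{p_2(-y)}.
\]
Then $h=Y+1/X$ and $\bar h=\bar X+1/\bar Y$. By Lemma \ref{LemBasic}(c) and symmetry, for any pair of colors the ratio of the larger probability to the smaller one increases with the third coordinate, when the gap within the pair is fixed. Since $y_3\leq0\leq y_1$, we get $\bar X\geq X\geq1$ and $Y\geq\bar Y\geq1$. Hence
\[
(h-1)(\bar h-1)\geq\Bigl(\bar Y-1+\frac1X\Bigr)\Bigl(X-1+\frac1{\bar Y}\Bigr)=1+(X-1)(\bar Y-1)\Bigl(1+\frac1{X\bar Y}\Bigr)\geq1.
\]
This means that $1/h+1/\bar h\leq1$. As $\bar h\geq h$, we have $\bar h\geq2$, so $B(-y)\geq0$. Finally, $\bar\omega\geq\omega$ gives $B(y)+B(-y)\geq\omega(2-2/h-2/\bar h)\geq0$. The case $y=0$ is trivial.
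\end{proof}

\begin{lemma}\label{LemHeat}
The heat flow on $\VV$ preserves $\CC$.
\end{lemma}
\begin{proof}
Run the flow for times $0\leq\tau\leq\tau_0$. Property (i) persists, since $g_{jk}-g_{jl}$ is odd under the exchange of $k$ and $l$.

\emph{Step 1.} Let $A^e(y)=A(y)+A(-y)$ and $B^e(y)=B(y)+B(-y)$. We consider them, respectively, on the sectors
\[
\Omega_A=\{y_2\leq0,\ y_3\leq0\},\qquad\Omega_B=\{y_1\geq y_2\geq y_3\}.
\]
The first is the union of $\WW$ and its image under $y\mapsto y'=(y_1,y_3,y_2)$. The second is the union of $\WW$ and its image under $y\mapsto y''=(-y_3,-y_2,-y_1)$. By equivariance,
\begin{gather*}
A^e(y')=\tfrac12\bigl(A^e(y)+B^e(y)\bigr),\qquad B^e(y'')=B^e(y),\\
A^e(y)=0\ \mbox{ if }y_2=0,\qquad B^e(y)=A^e(y)\ \mbox{ if }y_2=y_3.
\end{gather*}
So initially $A^e\geq0$ on $\Omega_A$ and $B^e\geq0$ on $\Omega_B$. Moreover, at all times, each value of $A^e$ on $\partial\Omega_A$ is either $0$ or half of a value of $B^e$ on $\WW$. Each value of $B^e$ on $\partial\Omega_B$ is a value of $A^e$ on $\WW$. In both cases the two points have the same norm.

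Let $J(\tau,y)=e^{L^2\tau/2}\int e^{L(y,\theta)}d\theta$, where $\theta$ runs over the unit circle of $\VV$. This is a positive radial solution of the heat equation, and $A^e/J$ and $B^e/J$ are bounded if $L$ is large. Let $m_A,m_B\geq0$ be the smallest constants such that $A^e\geq-m_AJ$ on $[0,\tau_0]\times\Omega_A$ and $B^e\geq-m_BJ$ on $[0,\tau_0]\times\Omega_B$. The maximum principle, applied to $A^e+m_BJ/2$ and to $B^e+m_AJ$, gives $m_A\leq m_B/2$ and $m_B\leq m_A$. Hence $m_A=m_B=0$.

\emph{Step 2.} It remains to show that $B\geq0$ on $-\WW$. Initially $B\geq0$ on the whole half-plane $\{y_2\geq0\}$. This follows from (ii) where $y_2$ is the middle coordinate, and from (i) where it is the largest one. On the line $y_2=0$ we have $B=B^e/2$, which is nonnegative at all times by Step 1. By the maximum principle, $B$ stays nonnegative on the half-plane, which contains $-\WW$.
\end{proof}

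We can now compare the radial and the transverse second derivatives of $\Phi$.

\begin{theorem}\label{ThRefl}
Let $v\in\WW$ be a unit vector, let $n\in\VV$ be a unit vector orthogonal to $v$, and let $\chi=\partial_n^2\Phi-\partial_v^2\Phi$. Then $U^{1/2}\chi$ is dominant at $tv$ for every $t\geq0$.
\end{theorem}
\begin{proof}
The triple $G$ belongs to $\CC$ at every stage. Indeed, it starts from $0$, and (H) preserves $\CC$ by Lemma \ref{LemHeat}. In (M), multiplication by $V$ preserves $\CC$ by Lemma \ref{LemBasic}(b) and (\ref{weight}), and the added term is in $\CC$ by Lemma \ref{LemSource}. Using Lemma \ref{LemSource} once more, we get $(Ua_{kl})\in\CC$.

Next, $\nabla^2\Phi=\sum_{k<l}a_{kl}(e_k-e_l)(e_k-e_l)^T$ and $(v_k-v_l)^2+(n_k-n_l)^2=2$. Put $c_{kl}=(v_k-v_l)^2-1$, so that $c_{12}+c_{13}+c_{23}=0$. If $A$ and $B$ are formed from the triple $(Ua_{kl})$, then
\[
U\chi=-2\sum_{k<l}c_{kl}Ua_{kl}=(c_{12}-c_{23})A+c_{13}B.
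\]
For $v\in\WW$ we have $v_1-v_3\geq v_1-v_2\geq v_2-v_3\geq0$, so both coefficients are nonnegative. Thus $U\chi$ is dominant at $tv$. It remains to apply (\ref{weight}) with the weight $U^{-1/2}$.
\end{proof}

\section{Comparison with a path of rank one}\label{Sec4}

\begin{proof}[Proof of Theorem \ref{Th3}]
By (\ref{supinf}) and (\ref{BSeq}), it is enough to show that $F(d)\leq\Ps(x,q)$ for every $d$ and all sequences (\ref{xq}).

\emph{Step 1.} The matrix $Q(d)$ is positive-semidefinite with trace $2/3$. So its eigenvalues on $\VV$ are $(1\pm q_*)/3$ for some $q_*\in[0,1]$, and
\[
Q(d)=\frac{2q_*}3vv^T+\frac{1-q_*}3P
\]
for a unit vector $v\in\VV$. After relabeling the colors and changing the sign of $v$, we may assume that $v\in\WW$. Inserting a point into $q$ and repeating the corresponding entry of $x$ does not change $\Ps$, so we may also assume that $q_*=q_m$ for some $m$.

We apply (\ref{upper}) with $\lambda=0$ and with the parameters
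\[
(Q_j,\tilde x_j)=\begin{cases}
\bigl(\frac23q_jvv^T,\ \frac12x_j\bigr),&j<m,\\[2pt]
\bigl(\frac23q_*vv^T+\frac13(q_j-q_*)P,\ x_j\bigr),&j\geq m.
\end{cases}
\]
Both sequences are monotone and $Q_r=Q(d)$. We have $\|Q_j\|^2=\frac49q_j^2$ for $j\leq m$ and $\|Q_j\|^2=\frac29(q_j^2+q_*^2)$ for $j\geq m$. Therefore, for all $j<r$,
\[
\tilde x_j\bigl(\|Q_{j+1}\|^2-\|Q_j\|^2\bigr)=\tfrac29x_j(q_{j+1}^2-q_j^2),
\]
and the last term of (\ref{upper}) coincides with the last term of $\Ps(x,q)$.

The levels $j\geq m$ of the recursion produce $\Phi(s_m,\cdot)$. The remaining levels move only along the line $\Reals v$. Thus $X_0=f(0,0)$, where $f(s_m,t)=\Phi(s_m,tv)$ and, for $j<m$ and $s\in[s_j,s_{j+1}]$, the function $W=\exp(x_jf/2)$ solves $\partial_sW+\partial_t^2W=0$. We have to prove that $f(0,0)\leq\Phi(0,0)$.

\emph{Step 2.} Let $\KK$ be the convex cone of functions on $\Reals$ that are dominant at every $t\geq0$. It contains all nonnegative functions. It is also preserved by convolution with a centered Gaussian density $\gamma$. Indeed, the even part of $Z\in\KK$ stays nonnegative and, for $t\geq0$,
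\[
(\gamma*Z)(-t)=\int_0^\infty\Bigl[\gamma(t+t')\bigl(Z(t')+Z(-t')\bigr)+\bigl(\gamma(t-t')-\gamma(t+t')\bigr)Z(-t')\Bigr]dt'\geq0.
\]
On $[s_j,s_{j+1}]$, let $x=x_j$ and $\Lambda(s,t)=\exp(x\Phi(s,tv)/2)$. We show by backward induction that $\Lambda-W\in\KK$. At $s=s_m$ this difference vanishes.

Inside the interval, $\partial_s\Phi+\frac12\bigl(\partial_v^2\Phi+\partial_n^2\Phi+x(\partial_v\Phi)^2+x(\partial_n\Phi)^2\bigr)=0$. The terms with $(\partial_v\Phi)^2$ cancel in the equation for $\Lambda$, and we obtain
\[
-(\partial_s+\partial_t^2)(\Lambda-W)=\frac x4\Lambda\bigl(\chi+x(\partial_n\Phi)^2\bigr).
\]
By Theorem \ref{ThRefl}, the right side belongs to $\KK$. By Duhamel's formula, the property $\Lambda-W\in\KK$ passes from $s_{j+1}$ to $s_j$.

When $x$ decreases from $x_j$ to $x_{j-1}$, both $\Lambda$ and $W$ are raised to the power $\theta=x_{j-1}/x_j\leq1$. By concavity,
\[
\Lambda^\theta-W^\theta\geq\theta\Lambda^{\theta-1}(\Lambda-W).
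\]
The right side is in $\KK$ by Lemma \ref{LemBasic}(b) and (\ref{weight}), and hence so is the left side. This completes the induction. At $s=t=0$ it gives $\Lambda\geq W$, that is, $\Phi(0,0)\geq f(0,0)$.
\end{proof}

\section{Four colors at high temperature}\label{Sec5}

Here $\kappa=4$ and $\beta^2\leq8$. Theorem \ref{Th4} follows from Lemmas \ref{Lem4up} and \ref{Lem4low}.

\begin{lemma}\label{Lem4up}
For every $d$, we have $F(d)\leq\log4+3\beta^2/32$.
\end{lemma}
\begin{proof}
Assume that $d_1=\max_kd_k$. Let $\bar d=(1-d_1)/3$ and $v=d_1-\bar d$, so that $\bar d=(1-v)/4$. Put $\eps_k=d_k-\bar d$ for $k\geq2$. We use (\ref{upper}) with $r=2$, $x_0=1/3$, $x_1=1$ and $Q_1=vPe_1e_1^TP$. The matrix $\Gamma=Q(d)-Q_1=P\diag(\bar d,d_2,d_3,d_4)P$ is positive-semidefinite, and
\[
\|Q_1\|^2=\frac{9v^2}{16},\qquad\|\Gamma\|^2=\frac{3(1-v)^2}{16}+\frac{|\eps|^2}2.
\]
Take $\lambda_k=\log\pi_k-\beta^2\Gamma_{kk}$, where $\pi_1=1/4$ and $\pi_k=d_k/(4\bar d)$ for $k\geq2$. (If some $d_k$ vanishes, let $\pi_k\downarrow0$. If $d_1=1$, take all $\pi_k=1/4$.) We have $z_1=\zeta\,(3,-1,-1,-1)$ with $\zeta$ Gaussian of variance $\beta^2v/8$, and
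\[
e^{X_1}=\tfrac14\bigl(e^{3\zeta}+3e^{-\zeta}\bigr)=\cosh^3\zeta+\sinh^3\zeta.
\]
Averaging over the sign of $\zeta$ and using the concavity of the cube root, we get $X_0\leq3\log\e\cosh\zeta=3\beta^2v/16$. Since $\sum_kd_k\Gamma_{kk}=\mathrm{tr}(Q(d)\Gamma)$, the bound (\ref{upper}) becomes
\begin{align*}
F(d)&\leq-\sum_kd_k\log\pi_k+\frac{3\beta^2v}{16}+\frac{\beta^2}2\Bigl(\|\Gamma\|^2-\frac13\|Q_1\|^2\Bigr)\\
&=\log4+\frac{3\beta^2}{32}+\frac{\beta^2}4|\eps|^2-\sum_{k\geq2}d_k\log\frac{d_k}{\bar d}.
\end{align*}
It remains to show that the last sum is at least $2|\eps|^2$. We may assume that $\eps\neq0$. The three numbers $\eps_k$ add up to zero, and their maximum $M$ is at most $v$. Hence $\sum\eps_k^3=3\eps_2\eps_3\eps_4\leq\frac34M^3\leq\frac v2|\eps|^2$. By the inequality $(1+t)\log(1+t)-t\geq3t^2/(6+2t)$ for $t\geq-1$, and then by Cauchy--Schwarz,
\[
\sum_{k\geq2}d_k\log\frac{d_k}{\bar d}\geq\frac32\sum_{k\geq2}\frac{\eps_k^2}{3\bar d+\eps_k}\geq\frac32\cdot\frac{|\eps|^2}{3\bar d+v/2}\geq2|\eps|^2.\qedhere
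\]
\end{proof}

For the lower bound, identify $\VV$ isometrically with $\Reals^3$ so that the vectors $2Pe_k$ become the four sign vectors whose coordinates have product $1$. The terminal condition $\Phi(s_r,2y)-\log4$ becomes
\[
\varphi(y)=\sum_{i\leq3}\log\cosh y_i+\log\Bigl(1+\prod_{i\leq3}\tanh y_i\Bigr),\qquad\mbox{and}\quad\Delta\varphi+|\nabla\varphi|^2=3.
\]
Let $dY_s=\alpha_s\,ds+dB_s$ with $\alpha_s=\nabla\varphi(Y_s)$ and $Y_0=0$. Then $(\alpha_s)$ is a bounded martingale, and $Y_s$ has density $e^{\varphi-3s/2}$ with respect to the law of $B_s$. By It\^o's formula,
\[
\Psi(s):=\e\varphi(Y_s)-\frac{3s}2=\frac12\int_0^s\e|\alpha_t|^2\,dt.
\]
An inequality for this Gaussian channel, closely related to the next lemma, underlies the work of Mossel, Sly and Sohn \cite{MSS} on reconstruction with four states. We prove the form that we need directly.

\begin{lemma}\label{LemPsi}
For all $s\geq0$, we have $\Psi(s)\leq3s^2/4$.
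\end{lemma}
\begin{proof}
Let $d\xi_s=M_s\,ds+db_s$ with $M_s=\tanh\xi_s$ and $\xi_0=0$, where $b$ is a real Brownian motion. Then $dM_s=(1-M_s^2)\,db_s$. Put $m_j(s)=\e M_s^{2j}$ and $m=m_1$. With respect to the law of three independent copies of $\xi_s$, the vector $Y_s$ has density $1+\prod_i\tanh y_i$. Also, $\e\log\cosh\xi_s-s/2=\frac12\int_0^sm$. Expanding $(1+t)\log(1+t)$ in powers of $t$, we get
\begin{equation}\label{Psiexp}
\Psi(s)=\frac32\int_0^sm+\sum_{j\geq1}\frac{m_j^3}{2j(2j-1)}\leq\frac32\int_0^sm+\frac{m^3}2+\Bigl(\log2-\frac12\Bigr)m_2^3.
\end{equation}
By It\^o's formula and Cauchy--Schwarz,
\[
m'=\e(1-M^2)^2=1-2m+m_2,\qquad m''=4m'-6\e(1-M^2)^3\leq4m'-\frac{6m'^2}{1-m}.
\]
Hence $k=(1+2m)m'$ satisfies $k(0)=1$ and
\[
k'\leq m'\Bigl(4(1+2m)-\frac{6k}{1-m}+\frac{2k}{1+2m}\Bigr).
\]
When $k\geq1$, the bracket is at most $4+8m-6(1+m+m^2)+2(1-2m+4m^2)=2m^2-2m\leq0$. Therefore $k\leq1$ for all $s$. It follows that $s\geq m+m^2$ and $m_2\leq4m^2/(1+2m)$. Consequently $m_2^3\leq m\,m_2^2\leq2m^4$, and
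\[
\frac{s^2}2-\int_0^sm\geq\int_0^sm^2\geq\int_0^sm^2(1+2m)m'=\frac{m^3}3+\frac{m^4}2.
\]
Substituting into (\ref{Psiexp}) finishes the proof, because $2\log2-1<3/4$.
\end{proof}

\begin{lemma}\label{Lem4low}
We have $F(u)\geq\log4+3\beta^2/32$.
\end{lemma}
\begin{proof}
We use a stochastic control bound, as in \cite{AC}. Given (\ref{xq}), let $T=\beta^2/8\leq1$ and $x(s)=x_j$ on $[Tq_j,Tq_{j+1})$. The function $\tilde\Phi(s,y)=\Phi(4s,2y)-\log4$ solves $\partial_s\tilde\Phi+\frac12(\Delta\tilde\Phi+x|\nabla\tilde\Phi|^2)=0$ with $\tilde\Phi(T,\cdot)=\varphi$. Apply It\^o's formula along $B_s+\int_0^sx\alpha$, and then use the convexity of $\varphi$ and the martingale property of $\alpha$. This gives
\begin{align*}
\tilde\Phi(0,0)&\geq\e\varphi\Bigl(Y_T-\int_0^T(1-x)\alpha\,ds\Bigr)-\frac12\int_0^Tx\,\e|\alpha|^2ds\\
&\geq\e\varphi(Y_T)-\int_0^T\Bigl(1-\frac x2\Bigr)\e|\alpha|^2ds=\frac{3T}2-\int_0^T(1-x)\Psi'(s)\,ds.
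\end{align*}
The sum subtracted in $\Ps$ equals $\frac3{2T}\int_0^Tx(s)s\,ds$. Therefore
\[
\Ps(x,q)\geq\log4+\frac{3T}4+\int_0^T(1-x(s))\,\frac d{ds}\Bigl(\frac{3s^2}{4T}-\Psi(s)\Bigr)ds.
\]
Since $1-x$ is nonnegative and non-increasing, Lemma \ref{LemPsi} and integration by parts show that the integral is nonnegative. We conclude by (\ref{BSeq}).
\end{proof}

\section{Symmetry breaking with five or more colors}\label{Sec6}

Let $\delta=d-u$. The annealed free energy on $\Sigma(d)$ tends to
\[
\phi(d)=-\sum_kd_k\log d_k+\frac{\beta^2}2\|Q(d)\|^2,\qquad\|Q(d)\|^2=\frac{\kappa-1}{\kappa^2}+\frac{\kappa-2}\kappa|\delta|^2.
\]
For $\delta\neq0$ the second moment method loses an exponential factor. We show that the resulting loss in the free energy is only of order $|\delta|^4$. The proof combines the second moment estimate of \cite{AN,Kim} with the quadratic coupling of Guerra and Toninelli \cite{GT}.

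\begin{lemma}\label{Lem5}
If $\kappa\geq3$ and $\beta^2<b_\kappa$, there is a constant $C$ such that $\phi(d)-C|\delta|^4\leq F(d)\leq\phi(d)$ for all rational $d$ close enough to $u$.
\end{lemma}
\begin{proof}
The upper bound is Jensen's inequality. For the lower bound, fix $\beta^2<b'<b''<b_\kappa$ and let $N\to\infty$ along integers for which $\Sigma(d)\neq\emptyset$.

\emph{Step 1.} Write $\KL$ for relative entropy. The value of the critical temperature of the Curie--Weiss--Potts model \cite{EW} amounts to the inequality $\KL(p\,|\,u)\geq(b_\kappa/\kappa)|p-u|^2$ for all probability vectors $p$. Let $L=\kappa\max_kd_k$. Then $p'=u+(p-d)/L$ is a probability vector, and joint convexity gives $\KL(p'\,|\,u)\leq\KL(p\,|\,d)/L$. Hence $\KL(p\,|\,d)\geq b_\kappa|p-d|^2/(\kappa L)$. Let $R$ be a nonnegative matrix with both marginals equal to $d$. Applying the last inequality to its normalized rows, we get
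\[
\KL(R\,|\,dd^T)\geq\frac{b_\kappa}{L^2}\|R-dd^T\|^2\geq b''\|R-dd^T\|^2
\]
for $d$ close to $u$.

Let $\e_0$ be the average over two independent uniform elements of $\Sigma(d)$. The overlap $R_{1,2}$ takes polynomially many values, and the probability of a value $R$ is $\exp(-N\KL(R\,|\,dd^T))$ up to a polynomial factor. Since $\|PRP\|\leq\|R-dd^T\|+|\delta|^2$,
\[
\ell_N:=\frac1N\log\e_0e^{Nb'\|PR_{1,2}P\|^2}\leq\sup_{t\geq0}\bigl(b'(t+|\delta|^2)^2-b''t^2\bigr)+o(1)=\frac{b'b''}{b''-b'}|\delta|^4+o(1).
\]

\emph{Step 2.} For $0\leq b\leq\beta^2$, let $Z_b=\sum_{\sigma\in\Sigma(d)}e^{\sqrt bH_N(\sigma)}$, with Gibbs average $\la\cdot\ra$, and let $D(b)=N^{-1}(\log\e Z_b-\e\log Z_b)$. Then $D(0)=0$, and Gaussian integration by parts gives $D'(b)=\frac12\e\la\|PR_{1,2}P\|^2\ra$. Put $\theta=b'-\beta^2$. Two applications of Jensen's inequality yield
\begin{align*}
2\theta D'(b)&\leq\frac1N\e\log\bigl\la e^{N\theta\|PR_{1,2}P\|^2}\bigr\ra\\
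&\leq2D(b)+\frac1N\log\e_0e^{N(b+\theta)\|PR_{1,2}P\|^2}\leq2D(b)+\ell_N.
\end{align*}
By Gronwall's inequality, $D(\beta^2)\leq e^{\beta^2/\theta}\ell_N/2$. Letting $N\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th5}]
The inequality $\kappa^2/(\kappa-2)<b_\kappa$ is equivalent to $(\kappa-1)\log(\kappa-1)>\kappa$, which holds for $\kappa\geq5$. By Lemma \ref{Lem5}, $F(u)=\phi(u)$ has the stated value. Expanding the entropy around $u$, the same lemma gives
\[
F(d)-F(u)=\frac{\kappa-2}{2\kappa}\Bigl(\beta^2-\frac{\kappa^2}{\kappa-2}\Bigr)|\delta|^2+\frac{\kappa^2}6\sum_k\delta_k^3+O(|\delta|^4).
\]
Take $\delta=t(\kappa-1,-1,\ldots,-1)$ with a small rational $t>0$. The quadratic term is nonnegative, and the cubic term is a positive multiple of $t^3$. Hence $F\geq F(d)>F(u)$.
\end{proof}

\end{document}
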